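\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\def\rr{\mathbb{R}}
\def\eps{\varepsilon}
\def\ub{\bar u}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\cA{\mathcal A}

\begin{document}

\title[Resolution into waves on networks]{Resolution into waves for convection-diffusion equations on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long time behavior of scalar viscous conservation laws on any finite connected network with some infinite edges. Each edge carries its own flux of class $C^1$, subject to no convexity or nondegeneracy condition. The initial datum may be large and may tend to a different constant along each infinite edge. We prove that every bounded solution with datum in $BV+L^1$ splits into a stationary state and a system of outgoing waves. Both are computed from the constants at infinity, through a finite system of nonlinear Kirchhoff laws. When this system has exactly one solution, the datum only needs to have limits at infinity. When it has several, the stationary state may drift forever, but the currents on the infinite edges still converge. As a consequence, a bounded solution that starts from an integrable perturbation of any bounded stationary solution converges uniformly to a stationary solution. The main tool is a nonlinear zero-two law.
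\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions about a viscous conservation law is what its solutions look like after a long time. On the real line, for data with different limits at the two ends, it is known as Gelfand's problem \cite{Ge}. The answer is that the solution splits into the travelling waves and rarefaction waves of a Riemann problem. An account of this theory can be found in \cite{He}.

This paper answers the same question on networks. The model was introduced by Coclite and Garavello \cite{CG} as a viscous approximation of traffic at a road junction. Cazacu, Ignat, Pazoto and Rossi \cite{CIPR} proved that it is well posed on a star-shaped graph for a large class of fluxes. They also found the asymptotic profiles for power fluxes and integrable data, a regime in which the solution decays to zero. When the density does not vanish at infinity, mass keeps flowing through the network. One then wants to know whether the flow settles down, how it is shared among the edges, and which waves are sent back along them.

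Let $\Gamma$ be a connected metric graph with a finite set of vertices $\cV$ and a finite set of edges $E=E_b\cup E_\infty$, where $E_\infty\neq\emptyset$. An edge $e\in E_b$ is an interval $I_e=[0,L_e]$ running from a vertex $e^-$ to a vertex $e^+$. An edge $e\in E_\infty$ is a half-line $I_e=[0,\infty)$ starting at a vertex $e^-$. Cycles, loops and multiple edges are allowed. We write $K$ for the union of the vertices and the bounded edges. Given $f_e\in C^1(\rr)$, $e\in E$, the \emph{current} of a function $u=(u_e)_{e\in E}$ is $\phi=\phi[u]$, with components
\[
\phi_e=f_e(u_e)-\partial_xu_e .
\]
We study the system
\begin{equation}\label{main}
\left\{\begin{array}{ll}
\partial_tu_e+\partial_x(f_e(u_e))=\partial_{xx}u_e,& t>0,\ x\in I_e,\ e\in E,\\[4pt]
u(t,\cdot)\ \text{is continuous at the vertices},& t>0,\\[4pt]
\displaystyle\sum_{e^-=i}\phi_e(t,0)=\sum_{e^+=i}\phi_e(t,L_e),& t>0,\ i\in\cV,\\[4pt]
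u(0,\cdot)=u_0 .
\end{array}\right.
\end{equation}
Reversing an edge changes $f_e$ into $-f_e$. Thus the problem in \cite{CIPR} is the case of one vertex, with $f_e=-f$ on the incoming edges and $f_e=f$ on the outgoing ones.

The datum $u_0\in L^\infty(\Gamma)$ will have limits $\ub=(\ub_e)_{e\in E_\infty}$ at infinity, in the following weak sense:
\begin{equation}\label{limits}
\{x\geq0:\ |u_{0,e}(x)-\ub_e|>\eps\}\ \text{has finite measure for all }\eps>0,\ e\in E_\infty .
\end{equation}

{\bf Functional framework.}
Integrals over $\Gamma$ are sums of integrals over the edges, and $\|\cdot\|_1$ is the norm of $L^1(\Gamma)$. Functions in $H^1(\Gamma)$ or $H^1_{loc}(\Gamma)$, and Lipschitz functions on $\Gamma$, are continuous at the vertices. Convergence in $C^1_{loc}$ means convergence in $C^1$ on the compact subsets of each $I_e$. We write $u_0\in BV+L^1$ if, on each half-line, $u_0$ is the sum of a function of bounded variation and an integrable function. This implies \eqref{limits} for some $\ub$. The maximum and the minimum of two functions are denoted by $\vee$ and $\wedge$.

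A \emph{bounded solution} of \eqref{main} is a function
\[
u\in L^\infty((0,\infty)\times\Gamma)\cap C([0,\infty);L^2_{loc}(\Gamma))\cap L^2_{loc}([0,\infty);H^1_{loc}(\Gamma))
\]
such that $u(0)=u_0$ and $\frac{d}{dt}\int_\Gamma u\psi=\int_\Gamma\phi[u]\,\partial_x\psi$ for every compactly supported $\psi\in H^1(\Gamma)$.

For a bounded Lipschitz function $v$ we define $\cA v$ by $\langle\cA v,\psi\rangle=-\int_\Gamma\phi[v]\,\partial_x\psi$. If $\phi[v]$ has bounded variation on each edge, then $\cA v$ is a finite measure. It equals $\partial_x\phi[v]$ inside the edges, and its atom at a vertex is the net current leaving that vertex.

\section{Main results}\label{results}

We begin with the objects that describe the limit. On a bounded edge, let $Q_e(p,q)$ be the unique number $Q$ for which the problem
\begin{equation}\label{bvp}
y'=f_e(y)-Q,\qquad y(0)=p,\quad y(L_e)=q
\end{equation}
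has a solution. On a half-line we use Godunov's flux
\[
G_e(p,q)=\min_{[p,q]}f_e\quad\text{if }p\leq q,\qquad G_e(p,q)=\max_{[q,p]}f_e\quad\text{if }p\geq q .
\]
The \emph{Kirchhoff system} for the unknown vertex values $p=(p_i)_{i\in\cV}$ is
\begin{equation}\label{kirchhoff}
\Psi_i(p):=\sum_{\substack{e\in E_b\\ e^-=i}}Q_e(p_{e^-},p_{e^+})-\sum_{\substack{e\in E_b\\ e^+=i}}Q_e(p_{e^-},p_{e^+})+\sum_{\substack{e\in E_\infty\\ e^-=i}}G_e(p_i,\ub_e)=0,\quad i\in\cV .
\end{equation}
Each solution $p$ defines a bounded stationary solution $U$ of \eqref{main}. On the bounded edges it is given by \eqref{bvp}, and on the half-lines by
\begin{equation}\label{layer}
U_e'=f_e(U_e)-J_e,\qquad U_e(0)=p_{e^-},\qquad\text{where }J_e=G_e(p_{e^-},\ub_e).
\end{equation}
Let $\cS(\ub)$ be the set of these stationary solutions. By Proposition \ref{stationary} below, it is totally ordered, and the currents $J_e$, $e\in E_\infty$, are the same for all its elements.

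In general $U_e(\infty)\neq\ub_e$, and the difference is made up by waves. They are encoded in a function $F_e$.
\begin{itemize}
\item If $J_e<f_e(\ub_e)$, let $a_e$ be the largest $s<\ub_e$ with $f_e(s)=J_e$, and let $F_e$ be the convex envelope of $f_e$ on $[a_e,\ub_e]$.
\item If $J_e>f_e(\ub_e)$, let $a_e$ be the smallest $s>\ub_e$ with $f_e(s)=J_e$, and let $F_e$ be the concave envelope of $f_e$ on $[\ub_e,a_e]$.
\item If $J_e=f_e(\ub_e)$, let $a_e=\ub_e$ and $F_e\equiv J_e$.
\end{itemize}
We extend $F_e$ continuously to $\rr$ by constants. It is Lipschitz and nondecreasing.

\begin{theorem}[Resolution into waves]\label{resolution}
Let $f_e\in C^1(\rr)$, $e\in E$, and let $u$ be a bounded solution of \eqref{main} whose datum satisfies \eqref{limits}. Assume at least one of the following conditions:
\begin{enumerate}
\item[(a)] $u_0\in BV+L^1$;
\item[(b)] system \eqref{kirchhoff} has exactly one solution.
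\end{enumerate}
Then $\cS(\ub)\neq\emptyset$ and the following holds.

i) Every sequence $t_n\to\infty$ has a subsequence along which $u(t_n)$ converges in $C^1_{loc}$ to an element of $\cS(\ub)$. In particular, $\phi_e(t,\cdot)\to J_e$ locally uniformly on each half-line, and under (b) the solution itself converges.

ii) For every $e\in E_\infty$,
\begin{equation}\label{shape}
\sup_{x\geq0}\big|\partial_xu_e-f_e(u_e)+F_e(u_e)\big|(t,x)\to0\quad\text{as }t\to\infty .
\end{equation}

iii) For every $e\in E_\infty$ and every $k$ strictly between $a_e$ and $\ub_e$,
\begin{equation}\label{speed}
\sup\Big\{\Big|\frac xt-F_e'(k)\Big|:\ u_e(t,x)=k\Big\}\to0\quad\text{as }t\to\infty .
\end{equation}
\end{theorem}

Property \eqref{shape} fixes the shape of the solution on the whole half-line, and \eqref{speed} fixes the speed of each level. Together they give the familiar description as a sum of waves. We state it when $U_e(0)\leq\ub_e$. The other case follows from the symmetry
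\begin{equation}\label{symmetry}
u\mapsto-u,\qquad f_e(s)\mapsto-f_e(-s).
\end{equation}

\begin{theorem}[Asymptotic profile]\label{profile}
In the setting of Theorem \ref{resolution}, suppose that $u(t)\to U$ locally, as is always the case under (b). Let $e\in E_\infty$ be such that $U_e(0)\leq\ub_e$ and all level sets of $f_e'$ have measure zero. Let $(\alpha_j,\beta_j)$ be the components of $\{f_e>F_e\}\cap(U_e(\infty),\ub_e)$, and let $Z$ be the rest of $[U_e(\infty),\ub_e]$. Define the viscous shocks $\Theta_j$ and the rarefaction $\mathcal R$ by
\[
\Theta_j'=f_e(\Theta_j)-F_e(\Theta_j),\quad\Theta_j(0)=\frac{\alpha_j+\beta_j}2,\qquad\mathcal R(\xi)=\big|\{k\in Z:\ f_e'(k)<\xi\}\big| .
\]
Then there are positions $X_j(t)\to\infty$, with $X_j(t)/t\to\frac{f_e(\beta_j)-f_e(\alpha_j)}{\beta_j-\alpha_j}$, such that
\[
\sup_{x\geq0}\Big|u_e(t,x)-U_e(x)-\sum_j\big(\Theta_j(x-X_j(t))-\alpha_j\big)-\mathcal R\Big(\frac xt\Big)\Big|\to0\quad\text{as }t\to\infty .
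\]
\end{theorem}

The shocks may be degenerate, standing, or infinite in number. Our last result has no hypothesis on \eqref{kirchhoff}.

\begin{theorem}[Stability of stationary solutions]\label{stability}
Let $f_e\in C^1(\rr)$, $e\in E$, and let $U^0$ be any bounded stationary solution of \eqref{main}. If $u$ is a bounded solution with $u_0-U^0\in L^1(\Gamma)$, then $u(t)$ converges uniformly on $\Gamma$ to a stationary solution $U$ with $U-U^0\in L^1(\Gamma)$.
\end{theorem}

We now discuss the hypotheses. A unique bounded solution exists whenever $\underline M\leq u_0\leq\overline M$ for two constants such that
\begin{equation}\label{invariant}
\Sigma_i(\underline M)\leq0\leq\Sigma_i(\overline M)\quad\text{for all }i\in\cV,\qquad\text{where }\Sigma_i=\sum_{e^-=i}f_e-\sum_{e^+=i}f_e .
\end{equation}
On a star-shaped graph this is the condition used in \cite[Theorem 2.1]{CIPR}. It also holds in the traffic setting, where $f_e(0)=f_e(1)=0$ and $0\leq u_0\leq1$. In the other direction, Theorem \ref{resolution} shows that no datum in $BV+L^1$ has a bounded solution if \eqref{kirchhoff} is not solvable.

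As an example, let $n$ roads merge into $m$ roads, $1\leq m<n$, all with flux $s(1-s)$ in the direction of travel. Suppose that the limits at infinity are at least $1/2$ on the incoming roads and at most $1/2$ on the outgoing ones. Then (b) holds. For every such datum with values in $[0,1]$, the density at the junction tends to $\frac12(1+\sqrt{1-m/n})$, and the current on each outgoing road tends to $1/4$.

We call $\ub$ \emph{resonant} if \eqref{kirchhoff} has more than one solution. This requires an exact balance. Indeed, each $G_e(\cdot,\ub_e)$ is then constant on an interval, so each $J_e$ is either $f_e(\ub_e)$ or a critical value of $f_e$, and these numbers add up to zero. In the resonant case $u(t)$ need not converge, even under (a); see the Appendix. We do not know whether Theorem \ref{resolution} holds for resonant $\ub$ under \eqref{limits} alone. Proposition \ref{sandwich} is what we can prove in that generality.

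On the real line, the theory begins with Il'in and Oleinik \cite{IO}. Nonconvex fluxes were studied by Weinberger \cite{We}, Mejai and Volpert \cite{MV}, Henkin and Shananin \cite{HS} and Gasnikov \cite{Ga}, and recently by energy methods, see \cite{KKS}. Some of these works give finer information, such as logarithmic corrections to the shock positions, which we do not pursue. Theorem \ref{stability} is a counterpart, in the uniform norm, of the theorem of Freist\"uhler and Serre \cite{FS} on viscous shocks. For the half-line we refer to \cite{LMN,HM}, and for two half-lines with different fluxes to \cite{DW,PS}. When $\Gamma$ has one vertex, \eqref{kirchhoff} is the equation by which Andreianov, Coclite and Donadello \cite{ACD} characterized the vanishing viscosity limit for bell-shaped fluxes. That limit describes the solution in an integral sense on the scale $x\sim t$. It does not give the behavior at the junction as $t\to\infty$, or the shape of the waves. We know of no earlier result like Theorem \ref{resolution} on a graph with branching, even for quadratic fluxes.

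The usual tools on the line are translation invariance, the maximum principle for the primitive, and the decay of the number of zeros. All three are lost at a branching vertex. We first trap the solution between two elements of $\cS(\ub)$. For this we use barriers and the strict decrease of the $L^1$ distance between crossing solutions, an idea of Osher and Ralston \cite{OR}. This settles the local behavior under (b). Under (a) we prove that $\|u(t+h)-u(t)\|_1$ decreases to the infimum of its initial values over all integrable perturbations of the datum. This is a nonlinear form of the zero-two law of Ornstein and Sucheston \cite{OS}. It parallels the theorem of Baillon, Bruck and Reich \cite{BBR} on averaged nonexpansive maps, with Harnack's inequality in place of averaging. Since $\partial_tu=-\partial_x\phi$, it says that the total variation of the current becomes minimal. The outgoing waves use up all of this variation, so none is left on $K$. Finally, on each half-line we identify the limit set of $(u,\phi)$ by maximum principles. One of them is a quantitative relative of Matano's lap number \cite{Ma}.

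Section \ref{wp} collects the basic properties of \eqref{main}. Section \ref{profiles} studies the Kirchhoff system and builds comparison functions. Section \ref{core} proves that the currents converge, and Section \ref{waves} analyzes the half-lines and completes the proofs. The Appendix contains the example of drift.

\section{Well-posedness and comparison}\label{wp}

A bounded solution does not see the values of the fluxes outside a bounded interval. Unless otherwise stated, we therefore assume from now on that, for some $M>\max_e|\ub_e|+1$,
\begin{equation}\label{normal}
f_e(s)=s\ \ (e\in E_\infty),\qquad f_e(s)=0\ \ (e\in E_b),\qquad\text{for }|s|\geq M+1 .
\end{equation}
This reduction is justified in Subsection \ref{proofs}. It is compatible with \eqref{symmetry}. Let $B$ be a Lipschitz constant for all the $f_e$.

\subsection{The semigroup}

\begin{lemma}\label{semigroup}
For each $u_0\in L^\infty(\Gamma)$ there is a unique bounded solution $S_tu_0$, and $|S_tu_0|\leq\max\{\|u_0\|_\infty,M+1\}$. The map $S_t$ is continuous for bounded convergence in $L^1_{loc}$. Moreover:

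i) $\|(S_tu_0-S_tv_0)^+\|_1\leq\|(u_0-v_0)^+\|_1$. If $u_0-v_0\in L^1(\Gamma)$, then $\int_\Gamma(S_tu_0-S_tv_0)$ is constant.

ii) If $v$ is bounded and Lipschitz and $\cA v$ is a finite measure, then
\[
\|(S_tu_0-v)^\pm\|_1\leq\|(u_0-v)^\pm\|_1+t\,(\cA v)^\mp(\Gamma).
\]
\end{lemma}

\begin{proof}
Let $z=u-v$, where $u$ is a solution and $v$ is either a solution or as in ii). Put $\sigma=0$ in the first case and $\sigma=\cA v$ in the second. Let $0\leq\zeta\leq1$ be compactly supported, smooth on the edges and equal to $1$ on $K$, with $\partial_x\zeta=0$ at the vertices. We test the equation for $z$ with $\zeta\min\{z^+/\eps,1\}$. The convective term in which the derivative falls on $z$ is at most $B\int_{0<z<\eps}|\partial_xz|\zeta$, and the corresponding diffusive term has the good sign. Letting $\eps\to0$ gives
\[
\frac d{dt}\int_\Gamma z^+\zeta\leq\int_\Gamma z^+\big(B|\partial_x\zeta|+|\partial_{xx}\zeta|\big)+\sigma^-(\Gamma).
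\]
By approximation we may take $\zeta=\zeta_\delta$, equal to $1/\cosh(\delta x)$ on the half-lines. Then
\begin{equation}\label{weighted}
\int_\Gamma z^+(t)\zeta_\delta\leq e^{(B\delta+\delta^2)t}\Big(\int_\Gamma z^+(0)\zeta_\delta+t\,\sigma^-(\Gamma)\Big).
\end{equation}
This gives uniqueness and continuity. As $\delta\to0$ it gives the inequalities in i) and ii), the one for $z^-$ being symmetric. Testing the equation with $\zeta_\delta$ gives the conservation of the integral.

For $u_0\in L^2(\Gamma)\cap L^\infty(\Gamma)$, a solution is provided by the iteration in \cite[proof of Theorem 2.1, Step I]{CIPR}. That argument uses only Lions' theorem in $H^1(\Gamma)$ and the Lipschitz bound, so it applies to our graph. By \eqref{normal}, constants $c\geq M+1$ satisfy $\cA(-c)\leq0\leq\cA c$, and \eqref{weighted} gives the uniform bound. A general datum is reached by truncation, using \eqref{weighted} and the local energy estimate.
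\end{proof}

The same comparison with constants proves the assertion made about \eqref{invariant}.

\subsection{A priori estimates}

\begin{lemma}\label{regularity}
For every $\tau>0$, the functions $u=S_tu_0$ and $\partial_xu$ are bounded and uniformly H\"older continuous on $[\tau,\infty)\times I_e$, with constants that depend on $u_0$ only through $\|u_0\|_\infty$. If \eqref{limits} holds, then $u_e\to\ub_e$ and $\phi_e\to f_e(\ub_e)$ as $x\to\infty$, locally uniformly in $t>0$.
\end{lemma}

\begin{proof}
Near a vertex, parametrize the branches by the distance to it, and call the components of the solution $u_1,\dots,u_d$. Each difference $u_i-u_j$, and also the sum $\sum u_i$, solves an equation $y_t=(y_x-g)_x$, where $g$ is a linear combination of the $f_i(u_i)$. The boundary condition is $y=0$ for the differences and $y_x=g$ for the sum. Hence a suitable primitive $Y$ of $y$ solves $Y_t-Y_{xx}=-g$, with a homogeneous Neumann or Dirichlet condition. Since $g$ is bounded, the local $W^{2,1}_p$ estimates for the heat equation \cite[Chapter IV]{LSU} show that $u$ is H\"older continuous. Then so is $g$, and the local Schauder estimates give the claim for $\partial_xu$. The argument inside an edge is the same.

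Assume \eqref{limits}, and apply Lemma \ref{semigroup} ii) to a function $v$, smooth on the edges, with $v_e=\ub_e\pm\eps$ for $x\geq1$. It follows that $(|u_e(t)-\ub_e|-\eps)^+$ is integrable. The limits now follow from the uniform continuity of $u$ and $\partial_xu$.
\end{proof}

Inside an edge, $u\in W^{2,1}_{p,loc}$ for all $p<\infty$, and $\partial_x\phi=-\partial_tu$. Consequently $u$ and $\phi$ are both weak solutions of the linear equation
\begin{equation}\label{linear}
\partial_t\psi+f_e'(u)\,\partial_x\psi=\partial_{xx}\psi .
\end{equation}

We use Harnack's inequality in the following form \cite{AS}. Let $y\geq0$ be a continuous weak solution of $y_t=(y_x-by)_x-cy_x$ in $(0,T')\times(x_0-r,x_0+r)$, where $b,c$ are measurable and bounded by $B$. If $0<s<t<T'$, then
\begin{equation}\label{harnack}
y(s,x)\leq C\,y(t,x_0)\quad\text{for }|x-x_0|\leq r/2,\qquad C=C(B,r,s,t,T').
\end{equation}
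In particular, the strong maximum principle holds for \eqref{linear}.

\begin{lemma}\label{strong}
Let $u\geq v$ be bounded solutions. If $u(T,x_0)=v(T,x_0)$ for some $T>0$ and $x_0\in\Gamma$, then $u=v$ on $[0,T]\times\Gamma$.
\end{lemma}

\begin{proof}
On each edge, $\mu=u-v$ solves $\mu_t=(\mu_x-b\mu)_x$ with $|b|\leq B$. Near a vertex, let $y=\sum_i\mu_i$ be the sum over the branches, extended evenly. By the vertex condition, $y$ solves an equation of the same form across $x=0$. Its coefficient is the odd extension of $\sum b_i\mu_i/\sum\mu_i$, taken to be $0$ where $y=0$, and is bounded by $B$. So \eqref{harnack} shows that if $\mu(T,\cdot)$ vanishes at a point of $\Gamma$, vertex or not, then $\mu$ vanishes near that point for all $t\leq T$. The lemma follows because $\Gamma$ is connected.
\end{proof}

\section{Stationary profiles}\label{profiles}

Solutions of \eqref{bvp} are monotone. Thus $Q_e(p,p)=f_e(p)$. For $p<q$, the number $Q_e(p,q)$ is the root $Q<\min_{[p,q]}f_e$ of
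\[
\int_p^q\frac{ds}{f_e(s)-Q}=L_e .
\]
This root exists and is unique, because the integral increases from $0$ to $\infty$ with $Q$. The case $p>q$ is symmetric. By comparison and continuous dependence for ordinary differential equations, $Q_e$ is continuous, strictly increasing in $p$ and strictly decreasing in $q$. The function $G_e$ is locally Lipschitz and nondecreasing in $p$.

The solution of $y'=f_e(y)-G_e(p,q)$, $y(0)=p$, moves monotonically from $p$ towards $q$, and tends to the first point at which $f_e=G_e(p,q)$. Therefore
\begin{equation}\label{along}
y(x)\ \text{lies between $p$ and $q$},\quad\text{and}\quad G_e(y(x),q)=G_e(p,q)\quad\text{for all }x\geq0 .
\end{equation}

We also recall the Poincar\'e--Miranda theorem. A continuous map from a box in $\rr^d$ to $\rr^d$ has a zero if, for each $i$, its $i$-th component is nonpositive on the lower $i$-th face and nonnegative on the upper one.

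\begin{proposition}\label{stationary}
Let $f_e\in C^1(\rr)$ be arbitrary. Two distinct elements of $\cS(\ub)$ are strictly ordered on $\Gamma$ and have the same currents on the half-lines. If \eqref{kirchhoff} has more than one solution, then none of its solutions is isolated.
\end{proposition}

\begin{proof}
Let $p,q$ solve \eqref{kirchhoff}, and suppose that $P=\{i:q_i>p_i\}$ is not empty. In the identity $\sum_{i\in P}(\Psi_i(q)-\Psi_i(p))=0$, the bounded edges with both ends in $P$ cancel. A bounded edge with exactly one end in $P$ gives a positive term, and a half-line gives a nonnegative term. Hence $P=\cV$, and $G_e(q_{e^-},\ub_e)=G_e(p_{e^-},\ub_e)$ for all $e\in E_\infty$. The strict order extends to the edges by comparison in \eqref{bvp} and \eqref{layer}.

Now fix a vertex $i_0$ and a number $s\in(p_{i_0},q_{i_0})$. Since $\Psi_i$ is nonincreasing in every variable other than the $i$-th, the Poincar\'e--Miranda theorem gives a vector $r$ such that $p\leq r\leq q$, $r_{i_0}=s$, and $\Psi_i(r)=0$ for $i\neq i_0$. Also
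\[
\sum_i\Psi_i(r)=\sum_{e\in E_\infty}G_e(r_{e^-},\ub_e)=\sum_{e\in E_\infty}J_e=0,
\]
so $r$ solves \eqref{kirchhoff}. By the first part, a solution is determined by its value at $i_0$. By compactness, $r\to p$ as $s\to p_{i_0}$, and $r\to q$ as $s\to q_{i_0}$.
\end{proof}

We next introduce a profile on a half-line that joins two given values. For $p,q\in\rr$ and $\eps>0$, let $Y=Y_e[p,q,\eps]$ solve
\[
Y'=f_e(Y)-G_e(Y,q)+\eps\sgn(q-p),\qquad Y(0)=p,
\]
until it reaches $q$, and let $Y=q$ afterwards. It moves towards $q$ with slope at least $\eps$ in absolute value, so it reaches $q$ at a finite distance. Before that point its current is $G_e(Y,q)-\eps\sgn(q-p)$. Therefore
\begin{equation}\label{Ycurrent}
\phi[Y]\ \text{goes monotonically from}\ G_e(p,q)-\eps\sgn(q-p)\ \text{to}\ f_e(q),
\end{equation}
and it is nondecreasing if $p<q$.

\begin{lemma}[Barriers]\label{barriers}
There are bounded Lipschitz functions $V^\eps$, $0<\eps<1$, such that $\cA V^\eps$ is a nonzero, nonnegative finite measure and $V^\eps_e\geq\ub_e+\eps$ for large $x$. Along a sequence $\eps\to0$ they converge locally uniformly to some $U^+\in\cS(\ub)$.
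\end{lemma}

\begin{proof}
In \eqref{kirchhoff}, replace $G_e(p_i,\ub_e)$ by $G_e(p_i,\ub_e+\eps)-2\eps$, and consider the box $|p_i|\leq M+2$. By \eqref{normal} and the monotonicity of $Q_e$, each term of the $i$-th equation is nonnegative when $p_i=M+2$ and nonpositive when $p_i=-M-2$. So the modified system has a solution $p^\eps$ in the box.

Define $V^\eps$ on $K$ by \eqref{bvp}, with vertex values $p^\eps$. On a half-line, write $p=p^\eps_{e^-}$ and $q=\ub_e+\eps$. If $p<q$, take $V^\eps_e=Y_e[p,q,\eps]$. If $p\geq q$, take the function $y$ in \eqref{along}. In both cases the current is nondecreasing and starts from a value at least $G_e(p,q)-\eps$. Hence $\cA V^\eps\geq0$, with an atom of size at least $\eps$ at each vertex that carries a half-line.

Along a sequence, $p^\eps$ converges to a solution of \eqref{kirchhoff}. Let $U^+$ be the corresponding element of $\cS(\ub)$. Convergence on $K$ is clear. On a half-line, \eqref{along} shows that $U^+_e$ solves $y'=f_e(y)-G_e(y,\ub_e)$, and that $V_e^\eps$ solves this equation up to an error $O(\eps)$. Gronwall's lemma finishes the proof.
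\end{proof}

In particular, $\cS(\ub)\neq\emptyset$ under \eqref{normal}, and we can set
\[
\Lambda=\sum_{e\in E_\infty}|J_e-f_e(\ub_e)| .
\]

\begin{lemma}\label{minimizer}
Let $u_0\in BV+L^1$ be bounded, with limits $\ub$. For every $\delta>0$ there is a bounded Lipschitz function $v$ such that $u_0-v\in L^1(\Gamma)$ and $|\cA v|(\Gamma)\leq\Lambda+\delta$.
\end{lemma}

\begin{proof}
Take $U\in\cS(\ub)$. Let $v=U$ on $K$, and $v_e=Y_e[U_e(0),\ub_e,\eps]$ on the half-lines. By \eqref{Ycurrent}, $|\cA v|(\Gamma)\leq\Lambda+2\eps\,\#E_\infty$.

It remains to adjust the tails. Mollifying the part of $u_{0,e}$ that has bounded variation, we find a smooth function $g$ such that $u_{0,e}-g$, $g'$ and $g''$ are integrable. Let $\theta$ be smooth, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. We add $\theta(x-R)(g(x)-\ub_e)$ to $v_e$, with $R$ so large that $v_e=\ub_e$ on $[R-1,\infty)$. This makes $u_{0,e}-v_e$ integrable. It increases $|\cA v|(\Gamma)$ by at most $C\int_R^\infty(|g'|+|g''|)$. Taking $\eps$ small and then $R$ large proves the lemma.
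\end{proof}

\section{Convergence of the currents}\label{core}

Throughout this section $u(t)=S_tu_0$. A \emph{limit point} of $u$ is a limit in $C^1_{loc}$ of $u(t_n)$, with $t_n\to\infty$. By Lemma \ref{regularity}, every sequence $t_n\to\infty$ has a subsequence that produces one. We start with a bound that needs neither (a) nor (b).

\begin{proposition}\label{sandwich}
Assume \eqref{limits}. There are $U^\pm\in\cS(\ub)$ such that $U^-\leq w\leq U^+$ for every limit point $w$. In particular,
\begin{equation}\label{Glimit}
G_e(u_e(t,0),\ub_e)\to J_e\quad\text{as }t\to\infty,\qquad e\in E_\infty .
\end{equation}
\end{proposition}

\begin{proof}
Let $V=V^\eps$ be given by Lemma \ref{barriers}. By \eqref{limits} and Lemma \ref{semigroup} ii), the function $d(t)=\|(u(t)-V)^+\|_1$ is finite and nonincreasing. Likewise $S_tV\leq V$, so $S_tV$ is nonincreasing in $t$. The function $\nu=V-S_1V\geq0$ is not identically zero. Otherwise $V$ would be stationary, contrary to $\cA V\neq0$.

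Let $u(t_n)\to w$, and put $\mu_n=S_1(u(t_n)\vee V)-S_1V\geq0$. Then $\|\mu_n\|_1\leq d(t_n)$ and $u(t_n+1)-V\leq\mu_n-\nu$. Hence
\[
d(t_n+1)\leq\|(\mu_n-\nu)^+\|_1\leq d(t_n)-\int_\Gamma\mu_n\wedge\nu .
\]
Since $d$ converges, the last integral tends to zero. Thus $S_1(w\vee V)=S_1V$ wherever $\nu>0$. By Lemma \ref{strong}, $w\vee V=V$. Letting $\eps\to0$ gives $w\leq U^+$. The lower bound follows from \eqref{symmetry}, and \eqref{Glimit} follows from the monotonicity of $G_e$ and Proposition \ref{stationary}.
\end{proof}

The next result is the key to the resonant case.

\begin{proposition}[Nonlinear zero-two law]\label{zerotwo}
Let $h>0$, and let $u_0,v\in L^\infty(\Gamma)$ be such that $u_0-v$ and $S_hv-v$ are integrable. Then
\[
\lim_{t\to\infty}\|u(t+h)-u(t)\|_1\leq\|S_hv-v\|_1 .
\]
\end{proposition}

\begin{proof}
Let $r\geq1$ be an integer. By Lemma \ref{semigroup} i), $\|u(t+rh)-u(t)\|_1$ is nonincreasing in $t$, and its limit $\lambda_r$ satisfies
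\[
\lambda_r\leq2\|u_0-v\|_1+r\|S_hv-v\|_1 .
\]
It is enough to prove that $\lambda_r\geq r\lambda_1$, since we can then divide by $r$ and let $r\to\infty$.

Put $z(t)=u(t+h)-u(t)$. For real numbers $z_1,\dots,z_r$ we have
\[
\Big|\sum_jz_j\Big|=\sum_j|z_j|-2\Big(\sum_iz_i^+\Big)\wedge\Big(\sum_jz_j^-\Big)\geq\sum_j|z_j|-2\sum_{i,j}z_i^+\wedge z_j^- .
\]
So it suffices to find a sequence $t_n\to\infty$ such that
\begin{equation}\label{overlap}
\int_\Gamma z^+(t_n+ih)\wedge z^-(t_n+jh)\to0,\qquad1\leq i,j\leq r .
\end{equation}
Choose $t_n$ so that $u(t_n)$ and $u(t_n+h)$ converge locally. Let $y_n=u(t_n)\vee u(t_n+h)$ and
\[
\mu_n(s)=S_sy_n-u(t_n+s),\qquad\nu_n(s)=S_sy_n-u(t_n+h+s).
\]
These functions are nonnegative, and $z(t_n+s)=\mu_n(s)-\nu_n(s)$. The integrand in \eqref{overlap} is therefore at most $\mu_n(ih)\wedge\nu_n(jh)$. By contraction, $\|\mu_n(s)\|_1+\|\nu_n(s)\|_1\leq\|z(t_n)\|_1$. At the time $T=(r+1)h$ this gives
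\begin{equation}\label{late}
2\int_\Gamma\mu_n(T)\wedge\nu_n(T)\leq\|z(t_n)\|_1-\|z(t_n+T)\|_1\to0 .
\end{equation}

Both $\mu_n$ and $\nu_n$ are differences of ordered solutions. At the points $x\geq1$ of a half-line, \eqref{harnack} gives
\[
\mu_n(ih,x)\wedge\nu_n(jh,x)\leq C\,\big(\mu_n(T,x)\wedge\nu_n(T,x)\big),
\]
with $C$ independent of $n$ and $x$. By \eqref{late}, the contribution of these points to \eqref{overlap} tends to zero.

The rest of $\Gamma$ is compact. For $s>0$, the functions $\mu_n(s)$ and $\nu_n(s)$ converge locally uniformly to differences $\mu(s)$ and $\nu(s)$ of ordered solutions. By \eqref{late}, $\mu(T)\wedge\nu(T)=0$. By Lemma \ref{strong}, one of $\mu,\nu$ vanishes on $[0,T]\times\Gamma$. This proves \eqref{overlap}.
\end{proof}

\begin{proposition}\label{currents}
Assume \eqref{limits} and one of the conditions (a), (b). Then $\phi_e(t,0)\to J_e$ for all $e\in E_\infty$, and every limit point of $u$ agrees on $K$ with an element of $\cS(\ub)$.
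\end{proposition}

\begin{proof}
Under (b) we have $U^-=U^+$ in Proposition \ref{sandwich}, and the result follows. Assume (a).

{\bf Step I. An upper bound for the variation.} Let $\phi^h(t)=\frac1h\int_t^{t+h}\phi(s)\,ds$. Inside the edges, $\partial_x\phi^h(t)=-(u(t+h)-u(t))/h$. The function $v$ of Lemma \ref{minimizer} satisfies $\|S_hv-v\|_1\leq h(\Lambda+\delta)$, by Lemma \ref{semigroup} ii). Hence Proposition \ref{zerotwo} gives
\begin{equation}\label{tv}
\lim_{t\to\infty}\sum_{e\in E}\int_{I_e}|\partial_x\phi_e^h(t)|\,dx\leq\Lambda\quad\text{for every }h>0 .
\end{equation}
By Lemma \ref{regularity}, $|\phi^h-\phi|\leq Ch^\gamma$ for $t\geq1$, with some $\gamma>0$.

{\bf Step II. The variation used by the waves.} Set $\phi_e(t,\infty)=f_e(\ub_e)$. We claim that on each half-line there is a point $x_e(t)\in[0,\infty]$ such that
\begin{equation}\label{ivt}
\phi_e(t,x_e(t))=G_e(u_e(t,0),\ub_e).
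\end{equation}
By symmetry, suppose that $u_e(t,0)\leq\ub_e$. The right hand side is then $f_e(k)$, where $k$ minimizes $f_e$ on $[u_e(t,0),\ub_e]$. If $k=\ub_e$, take $x_e(t)=\infty$. Otherwise there is a last point $x$ at which $u_e(t,x)=k$. There $\partial_xu_e\geq0$, so $\phi_e(t,x)\leq f_e(k)\leq\phi_e(t,\infty)$. The claim follows by continuity.

{\bf Step III. Conclusion.} Consider
\[
\Sigma(t)=\sum_{e\in E_b}\operatorname*{osc}_{I_e}\phi_e(t)+\sum_{e\in E_\infty}\Big(|\phi_e(t,0)-\phi_e(t,x_e(t))|+|\phi_e(t,x_e(t))-f_e(\ub_e)|\Big).
\]
Replacing $\phi$ by $\phi^h$ changes $\Sigma(t)$ by at most $Ch^\gamma$, and the new sum is bounded by the variation in \eqref{tv}. Letting $t\to\infty$ and then $h\to0$, we get $\limsup\Sigma(t)\leq\Lambda$.

By \eqref{ivt} and \eqref{Glimit}, $\phi_e(t,x_e(t))\to J_e$. So the last terms in $\Sigma(t)$ already add up to $\Lambda$ in the limit, and all the others tend to zero. Thus $\phi_e(t,0)\to J_e$, and a limit point $w$ has constant current on each bounded edge. The vertex conditions pass to the limit. Together with \eqref{Glimit}, they say that the vertex values of $w$ solve \eqref{kirchhoff}.
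\end{proof}

\section{The outgoing waves}\label{waves}

\subsection{The analysis of one half-line}

We fix $e\in E_\infty$ and drop it from the notation. By \eqref{symmetry} we may assume that $J\leq f(\ub)$. Let $I$ be the smallest interval that contains $\ub$ and all the accumulation values of $u(t,0)$ as $t\to\infty$, and let $p^*=\limsup u(t,0)$.

\begin{proposition}\label{halfline}
Assume \eqref{limits}, and suppose that $\phi(t,0)\to J$. Then, as $t\to\infty$,
\[
\sup_x\dist(u(t,x),I)\to0,\qquad\sup_x|\phi(t,x)-F(u(t,x))|\to0 .
\]
Moreover, \eqref{speed} holds for every $k\in(p^*,\ub)$.
\end{proposition}

\begin{proof}
By \eqref{Glimit}, each accumulation value $p$ of $u(t,0)$ satisfies $G(p,\ub)=J$. Hence
\begin{equation}\label{signs}
f\geq J\ \text{on }I\cap(-\infty,\ub),\qquad f\leq J\ \text{on }I\cap(\ub,\infty).
\end{equation}
If $J<f(\ub)$, it also follows that $p^*\leq a$, so that $F$ is convex on $I$ and $F\leq f$ there. In all cases $F(p)=J$. The function $F$ is of class $C^1$ on $(p^*,\ub)$. Indeed, the convex envelope of a $C^1$ function is $C^1$, and if $p^*<a<\ub$, then $f'(a)=0$ by \eqref{signs}.

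We call a \emph{gap} either the interval $(-\infty,a)$ or a component of $\{f>F\}\cap(a,\ub)$. On a gap, $F$ is affine and $F\geq J$. At its finite endpoints, $f=F$.

Let $\Omega\subset\rr^2$ be the compact set of all limits of $(u,\phi)(t_n,y_n)$, with $t_n\to\infty$ and $y_n\geq0$. We denote its points by $(k,\varphi)$. Let $\Omega_0\subset\Omega$ be the set of the points $(p,J)$ obtained with $y_n=0$. A \emph{limit solution} is a function $w$ such that $u(t_n+t,x_n+x)\to w(t,x)$ locally uniformly, together with the $x$-derivative. Here $t_n\to\infty$, and either $x_n=0$ or $x_n\to\infty$. It solves the equation on $\rr\times D$, where $D=[0,\infty)$ or $D=\rr$. By Lemma \ref{regularity}, all values of $(w,\phi[w])$ lie in $\Omega$, and every point of $\Omega$ is the value at $t=0$ of such a pair.

Finally, we call $k$ a \emph{plateau} if $u(t_n,y_n+\cdot)\to k$ locally uniformly for some $t_n\to\infty$ and $y_n\to\infty$. If a limit solution satisfies $w(0,x)\to k$ as $x\to\infty$, then $k$ is a plateau, by a diagonal argument.

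{\bf Step I. The range.} Let $k_*$ be the maximum of $k$ on $\Omega$, and suppose that $k_*>\max I$. Some limit solution attains this maximum at an interior point, so $k_*$ is a plateau by the strong maximum principle. Take $k\in(\max I,k_*)$. For large $t$, the function $(u-k)^+$ vanishes near $x=0$ and near infinity, so its integral is finite and nonincreasing. This is incompatible with a plateau at $k_*$. The minimum is treated in the same way. Hence $\Omega\subset I\times\rr$.

{\bf Step II. Extremal points give plateaus.} Let $\ell$ be an affine function and $O$ an open interval. Let $\mu$ be the maximum, or the minimum, of $\varphi-\ell(k)$ on $\Omega\cap(\overline O\times\rr)$. Suppose that it is attained neither on $\Omega_0$ nor with $k\in\partial O$. We claim that there is a plateau $k\in O\cap I$ such that $f(k)-\ell(k)=\mu$.

Let $w$ be a limit solution that attains $\mu$ at $t=0$. The function $\psi=\phi[w]-\ell(w)$ solves \eqref{linear}, with $w$ in place of $u$. The set of the points $x\in D$ at which $w(0,x)\in\overline O$ and $\psi(0,x)=\mu$ is closed and nonempty. By assumption, each of its points is interior to $D$ and satisfies $w(0,x)\in O$. So the set is also open, by the strong maximum principle. Thus $w(0,\cdot)$ is a bounded solution of $y'=f(y)-\ell(y)-\mu$ on $D$. As $x\to\infty$ it tends to a zero $k\in\overline O$ of the right hand side. Since $(k,f(k))\in\Omega$ attains $\mu$, we have $k\in O$. This proves the claim.

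{\bf Step III. No plateau $k$ in a gap satisfies $f(k)>F(k)$.} Suppose that $k$ is such a plateau, and let $c$ be the slope of $F$ on the gap. Fix $0<\eta<f(k)-F(k)$, and solve
\[
\Theta'=f(\Theta)-F(\Theta)-\eta,\qquad\Theta(0)=k .
\]
The right hand side is negative at the finite endpoints of the gap, and also near $-\infty$ by \eqref{normal}. So $\Theta$ is increasing and stays in a compact subset of the gap. For each $s\in\rr$, the function $\Theta^s(t,x)=\Theta(x-ct-s)$ solves the equation, and its current is $F(\Theta^s)+\eta\geq J+\eta$.

Choose $t_0\geq1$ such that $\phi(t,0)<J+\eta$ for $t\geq t_0$. Define $W$, up to a constant, by
\[
\partial_xW=u-\Theta^s,\qquad\partial_tW=\phi[\Theta^s]-\phi .
\]
Then $\partial_tW(t,0)>0$ for $t\geq t_0$. Also $\partial_tW=\partial_{xx}W$ wherever $\partial_xW=0$. Let
\[
\Pi_s(t)=\sup_{0\leq x_1\leq x_2\leq x_3}\big(W(t,x_2)-W(t,x_1)\big)^+\big(W(t,x_2)-W(t,x_3)\big)^+ .
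\]
Since $\sup\Theta<\ub$, for $t$ in a bounded interval there is a number $L$, independent of $s$, such that $\partial_xW>0$ for $x\geq L$. The supremum is therefore attained with $x_3\leq L$. It follows that $\Pi_s$ is locally Lipschitz, and that $\Pi_s(t_0)\leq C_0$ with $C_0$ independent of $s$.

Suppose that $\Pi_s(t)>0$, and take a maximizing triple. Then $x_2$ is an interior local maximum of $W(t,\cdot)$, and $x_3$ is an interior local minimum. The point $x_1$ is either an interior local minimum or $0$. Hence $\partial_tW\leq0$ at $x_2$, while $\partial_tW\geq0$ at $x_1$ and $x_3$. Where $\Pi_s$ is differentiable, its derivative is that of the product at a maximizing triple. So $\Pi_s'\leq0$ almost everywhere, and
\[
\Pi_s(t)\leq C_0\qquad\text{for all }s\in\rr,\ t\geq t_0 .
\]

Now let $(t_n,y_n)$ be a sequence that defines the plateau. Take $s=y_n-ct_n$ and the triple $(y_n-R,y_n,y_n+R)$. Letting $n\to\infty$, we obtain
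\[
\int_{-R}^0(k-\Theta)\,dx\int_0^R(\Theta-k)\,dx\leq C_0 .
\]
This is false for large $R$.

{\bf Step IV. Monotonicity.} For $k\in(p^*,\ub)$ let
\[
m(t,k)=\max_{\xi\geq0}\int_0^\xi(k-u(t,x))\,dx,
\]
and let $\xi(t,k)$ be any maximizer. For large $t$ we have $u(t,0)<k$. Then $\xi>0$, $u(t,\xi)=k$ and $\partial_xu(t,\xi)\geq0$. The function $m(\cdot,k)$ is Lipschitz, and for almost every large $t$,
\begin{equation}\label{mt}
\partial_tm=\phi(t,\xi)-\phi(t,0)=f(k)-\phi(t,0)-\partial_xu(t,\xi).
\end{equation}
Set
\begin{equation}\label{A}
A(t,k)=\int_0^\infty(k-u)^+dx-m(t,k)=\int_0^\xi(u-k)^+dx+\int_\xi^\infty(k-u)^+dx\geq0 .
\end{equation}
Let $\chi\geq0$ be continuous, with compact support in $(p^*,\ub)$. For large $t$, an integration by parts gives
\[
\frac d{dt}\int\chi(k)\int_0^\infty(k-u)^+dx\,dk=\int\chi(k)\big(f(k)-\phi(t,0)\big)dk-\int_0^\infty\chi(u)(\partial_xu)^2dx .
\]
In \eqref{mt}, we bound $\partial_xu(t,\xi)$ by the sum of $(\partial_xu)^+$ over all the points where $u=k$. By the area formula, the integral of this sum against $\chi(k)$ is $\int\chi(u)((\partial_xu)^+)^2dx$. Subtracting, we find
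\begin{equation}\label{entropy}
\frac d{dt}\int\chi(k)A(t,k)\,dk\leq-\int_0^\infty\chi(u)\big((\partial_xu)^-\big)^2dx .
\end{equation}
The right hand side is therefore integrable in time near infinity. Consequently every limit solution satisfies
\begin{equation}\label{monotone}
\partial_xw\geq0\quad\text{wherever }p^*<w<\ub .
\end{equation}

{\bf Step V. The set $\Omega$ lies on the graph of $F$.} Suppose first that $J=f(\ub)$, so that $a=\ub$ and $F\equiv J$. If $\max_\Omega\varphi>J$, then Step II, with $O=\rr$ and $\ell\equiv J$, gives a plateau $k\in I$ with $f(k)>J$. By \eqref{signs}, $k<\ub$, which contradicts Step III. Hence $\varphi\leq J$ on $\Omega$. The opposite inequality follows from \eqref{symmetry}.

Suppose now that $J<f(\ub)$. Let $\ell$ be affine, with $\ell\leq F$ on $I$. Then $\varphi\geq\ell(k)$ on $\Omega_0$, and $f\geq\ell$ on $I$. By Step II with $O=\rr$, the minimum of $\varphi-\ell(k)$ on $\Omega$ cannot be negative. Since $F$ is convex on $I$, it follows that $\varphi\geq F(k)$ on $\Omega$.

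For the upper bound, we first note that $\varphi\leq f(k)$ at the points of $\Omega$ with $a\leq k\leq\ub$. On $\Omega_0$ this is clear. At an interior point of a limit solution, the inequality $\partial_xw<0$ would persist at nearby points where $a<w<\ub$, contrary to \eqref{monotone}. So if $\varphi>F(k)$ at some point of $\Omega$, then $k$ lies in a gap $O$. The maximum of $\varphi-F(k)$ on $\Omega\cap(\overline O\times\rr)$ is then positive, and it is attained neither on $\Omega_0$ nor with $k\in\partial O$. Step II gives a plateau in $O$ at which $f>F$, and this contradicts Step III. We conclude that $\sup_x|\phi-F(u)|\to0$.

{\bf Step VI. The speeds.} By \eqref{mt} and Step V, $m(t,k)/t\to F(k)-J$ for $k\in(p^*,\ub)$. The function $m(t,\cdot)$ is convex, and $\xi(t,k)$ is a subgradient of it at $k$. Since the limit is of class $C^1$,
\begin{equation}\label{xi}
\xi(t,k)/t\to F'(k)\quad\text{locally uniformly in }k\in(p^*,\ub).
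\end{equation}

Let $u(t_n,y_n)=k$ with $t_n\to\infty$, and let $\delta>0$ be small. By \eqref{monotone}, for each fixed $R$ and all large $n$, we have $u(t_n,\cdot)\geq k-\delta/2$ on $[y_n,y_n+R]$. Hence, by \eqref{A}, any $k'\in[k-2\delta,k-\delta]$ with $\xi(t_n,k')>y_n+R$ satisfies $A(t_n,k')\geq R\delta/2$. By \eqref{entropy}, the integral of $A(t_n,\cdot)$ over $[k-2\delta,k-\delta]$ is bounded. So, if $R$ is large, some $k'_n$ in this interval satisfies $\xi(t_n,k_n')\leq y_n+R$. Now \eqref{xi} gives $\liminf y_n/t_n\geq F'(k-2\delta)$.

For the upper bound we may assume that $y_n\to\infty$, since $F'\geq0$. The same argument, on $[y_n-R,y_n]$ and with $k'\in[k+\delta,k+2\delta]$, gives $\limsup y_n/t_n\leq F'(k+2\delta)$. Letting $\delta\to0$ proves \eqref{speed}.
\end{proof}

\subsection{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{resolution}]
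Let the fluxes be arbitrary. Choose $M>\|u\|_\infty+1$. Under (b), require also that the solution of \eqref{kirchhoff} lies in $(-M,M)^{\cV}$. Modify the fluxes outside $[-M,M]$ so that \eqref{normal} holds. Then $u$ is still a solution, so $u(t)=S_tu_0$. System \eqref{kirchhoff} is unchanged on $[-M,M]^{\cV}$. Under (b) its solution remains isolated, so it remains unique by Proposition \ref{stationary}.

Propositions \ref{currents} and \ref{halfline} now give ii) and iii) for the modified problem. Let $w$ be a limit point, and let $U\in\cS(\ub)$ agree with it on $K$. On a half-line, $w_e$ solves $y'=f_e(y)-F_e(y)$, by ii). So does $U_e$, because \eqref{along} gives $G_e(U_e,\ub_e)=J_e$, and hence $F_e(U_e)=J_e$. The right hand side is Lipschitz, so $w=U$. This proves i) for the modified problem.

Finally, every limit point takes its values in $(-M,M)$. It therefore belongs to the set $\cS(\ub)$ of the original problem, and $J_e$, $a_e$ and $F_e$ are the same for the two problems.
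\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}]
We drop the index $e$, and write $p=U(0)$ and $b=U(\infty)$. Then $p\leq b\leq\ub$, and Proposition \ref{halfline} applies with $I=[p,\ub]$ and $p^*=p$. Let $\pi_j$ be the projection of $\rr$ onto $[\alpha_j,\beta_j]$. For $k\leq\ub$,
\[
k=k\wedge b+\sum_j(\pi_j(k)-\alpha_j)+\big|Z\cap(-\infty,k]\big| .
\]
We insert $k=u(t,x)$, at the cost of an error that tends to zero uniformly, and treat the three terms separately.

By \eqref{shape}, a level at which $f>F$ can only be crossed upwards when $t$ is large. So each level in $(p,b)$ or in $(\alpha_j,\beta_j)$ is eventually taken exactly once. Together with the local convergence $u(t)\to U$, this gives $u\wedge b-U\to0$ uniformly.

Let $X_j(t)$ be the point where $u=\Theta_j(0)$, defined arbitrarily until this point is unique. It tends to infinity because $U\leq b$, and its speed is given by \eqref{speed}. By \eqref{shape}, $u(t,X_j(t)+\cdot)\to\Theta_j$ locally uniformly. Since the levels in $(\alpha_j,\beta_j)$ are eventually taken only once, $\pi_j(u)-\Theta_j(\cdot-X_j)\to0$ uniformly. The sum over $j$ causes no difficulty, because $\sum_j(\beta_j-\alpha_j)<\infty$.

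For the last term, take $t_n\to\infty$ and $x_n\geq0$ such that $u(t_n,x_n)\to k_*$ and $x_n/t_n\to\xi\in[0,\infty]$. Let $k\in Z\cap(b,\ub)$, so that $F'(k)=f'(k)$. If $k<k_*$, the level $k$ is taken to the left of $x_n$, and \eqref{speed} gives $f'(k)\leq\xi$. Similarly, $f'(k)\geq\xi$ if $k>k_*$. Since the level sets of $f'$ have measure zero, $\mathcal R$ is continuous and $\mathcal R(\xi)=|Z\cap(-\infty,k_*]|$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
We reduce to \eqref{normal} as above, taking also $M>\|U^0\|_\infty+1$. On a half-line, $U^0_e$ has constant current. So it is monotone, it has a limit $\ub_e$, and its current equals both $f_e(\ub_e)$ and $G_e(U^0_e(0),\ub_e)$. Thus $U^0\in\cS(\ub)$, each $F_e$ is constant, and (a) holds. By Theorem \ref{resolution}, all limit points of $u$ lie in $\cS(\ub)$. By contraction and Fatou's lemma, they also lie in $U^0+L^1(\Gamma)$.

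Suppose that there are two distinct limit points. By Proposition \ref{stationary} they are ordered, say $U^1<U^2$. Let $u(t_n)\to U^1$, and put $y_n=u(t_n)\wedge U^2$. Since $U^2-U^1$ is integrable, dominated convergence gives $\|(y_n-U^1)^+\|_1\to0$. The function $d(t)=\|(U^2-u(t))^+\|_1$ is finite and nonincreasing. For $t\geq t_n$ we have $S_{t-t_n}y_n\leq u(t)\wedge U^2$. By Lemma \ref{semigroup} i), $\int_\Gamma(U^2-S_{t-t_n}y_n)=d(t_n)$, and therefore
\[
\|u(t)\wedge U^2-S_{t-t_n}y_n\|_1=d(t_n)-d(t).
\]
It follows that
\[
\|(u(t)\wedge U^2-U^1)^+\|_1\leq d(t_n)-d(t)+\|(y_n-U^1)^+\|_1 .
\]
Let $t\to\infty$ along a sequence on which $u(t)\to U^2$, and then let $n\to\infty$. We get $U^2=U^1$, a contradiction. So $u(t)$ converges locally to a single $U\in U^0+L^1(\Gamma)$, and $U_e(\infty)=\ub_e$.

To see that the convergence is uniform, let $w$ be a local limit of $u_e(t_n,x_n+\cdot)$, with $t_n\to\infty$ and $x_n\to\infty$. By \eqref{shape}, $w'=f_e(w)-J_e$, so $w$ is monotone. By Fatou's lemma, $w-\ub_e\in L^1(\rr)$. Hence $w\equiv\ub_e$.
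\end{proof}

\section{Appendix: Drift in the resonant case}

We show that, under (a), part i) of Theorem \ref{resolution} cannot be improved to the convergence of $u(t)$. Consider Burgers' equation $u_t+uu_x=u_{xx}$ on $\rr$, viewed as a graph with two half-lines. Let
\[
\gamma(x)=\sin\log\big(1+(x^+)^2\big),\qquad u_0(x)=-\tanh\frac x2-2\gamma'(x).
\]
This datum has bounded variation. By the Hopf--Cole formula, with $H_t$ the heat kernel,
\[
u(t,x)=-2\,\partial_x\log\Big(e^{x/2}(H_t*e^\gamma)(x+t)+e^{-x/2}(H_t*e^\gamma)(x-t)\Big).
\]
Since $\gamma'(x)=O(1/|x|)$, for bounded $x$ the two convolutions are $e^{\gamma(t)}+o(1)$ and $1+o(1)$, and their $x$-derivatives tend to zero. Hence
\[
u(t,x)+\tanh\frac{x+\gamma(t)}2\to0\quad\text{locally uniformly as }t\to\infty .
\]
The current tends to $1/2$, while the position of the standing shock oscillates forever between $-1$ and $1$.

\end{document}
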